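\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\A{\mathbb{A}}\def\F{\mathbb{F}}
\def\bQ{\overline{\mathbb{Q}}}
\def\K{{\rm K}}\def\cA{\mathcal{A}}\def\Sc{\mathcal{S}}\def\fX{\mathfrak{X}}\def\fd{\mathfrak{d}}
\def\lev{{\rm lev}}\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\Sp{{\rm Sp}}\def\GSp{{\rm GSp}}
\def\SO{{\rm SO}}\def\Hom{{\rm Hom}}\def\Ind{{\rm Ind}}\def\Ch{{\rm Ch}}\def\diag{{\rm diag}}
\def\ot{\otimes}\def\bt{\boxtimes}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}
\title[Endoscopic lifts of arbitrary canonical level]{Endoscopic lifts to Siegel modular threefolds of arbitrary canonical level, and Klein's cubic threefold}
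\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize{\bf Abstract.-}
Let $\cA_N^{\lev}=\K(N)^{\lev}\backslash\mathbb H_2$ be the Siegel threefold which classifies abelian surfaces with a polarization of type $(1,N)$ and a canonical level structure. We prove that the generic endoscopic lift of two elliptic newforms $f,g$ has a $\K(N)^{\lev}$-invariant vector if and only if the conductor of $f\times\bar g$ divides $N^2$, and we count the invariant vectors. This determines the endoscopic cohomology of $\cA_N^{\lev}$ for every $N$ and every weight. For $N=11$ the whole parabolic cohomology in degree three, as a Galois representation and as a rational Hodge structure, is the sum of $H^3$ of Klein's cubic threefold and two Tate twisted copies of $H^1$ of the modular curve $X(11)$.\par}

\section{Introduction}
For $N\ge1$, abelian surfaces with a polarization of type $(1,N)$ and a canonical level structure are classified by the quotient $\cA_N^{\lev}$ of the Siegel upper half space $\mathbb H_2$ by
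\[
\K(N)^{\lev}=\begin{bmatrix}
\Z&\Z&\Z&N\Z\\ N\Z&1+N\Z&N\Z&N^2\Z\\ \Z&\Z&\Z&N\Z\\ \Z&\Z&\Z&1+N\Z
\end{bmatrix}\cap\Sp_2(\Q).
\]
Let $\K(N)^{\lev}_\A$ be the closure of this group in $\Sp_2(\A_{\rm fin})$. Put $d(z)=\diag(1,1,z,z)$ and $\widetilde\K(N)=\K(N)^{\lev}_\A\, d(\widehat\Z^\times)$. The Shimura variety of $\GSp_2$ of level $\widetilde\K(N)$ is geometrically connected, and we take it as the model of $\cA_N^{\lev}$ over $\Q$.

By a theorem of Gross and Popescu \cite{GP}, $\cA_{11}^{\lev}$ is birational to Klein's cubic threefold
\[
X:\ x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_0=0 .
\]
Let $f_0$ and $g_0$ be the newforms of weights $2$ and $4$ on $\Gamma_0(11^2)$ with complex multiplication by $\Q(\sqrt{-11})$, and let $\chi_0$ be a character modulo $11$ of order $5$. Okazaki and Yamauchi \cite[Theorem 1.1]{OY} proved
\begin{equation}\label{klein}
L(s,H^3_{\rm et}(X_{\bQ},\Q_\ell))=\prod_{i=0}^4L(s-1,f_0\ot\chi_0^i).
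\end{equation}
Their main construction gives a $\K(11)^{\lev}_\A$-invariant vector in the endoscopic lift of each of the five pairs $(f_0\ot\chi_0^i,g_0\ot\chi_0^i)$. It does not tell which other pairs have such a vector, or how many vectors there are. They also left open whether \eqref{klein} occurs in the $L$-function of $\cA_{11}^{\lev}$, even over a number field \cite[Remark 1.4]{OY}. We answer the first two questions for all levels and weights, and then the third.

We need some notation. For an infinite dimensional irreducible representation $\pi$ of $\GL_2(\Q_p)$, let $\alpha(\pi)$ be the exponent of its conductor, and put
\[
\beta(\pi)=\alpha(\pi)+\deg L(s,\pi)^{-1},
\]
where the degree is taken in $p^{-s}$. Let $E_k=(1+p^k\Z_p)\cap\Z_p^\times$, and let $\fX_k$ be the group of characters of $\Z_p^\times/E_k$. We extend a character $\mu$ of $\Z_p^\times$ by $\mu(p)=1$ and write $\pi\mu$ for the twist. Given $\pi_1,\pi_2$ with the same central character, put $c=\frac12\alpha(\pi_1\times\pi_2^\vee)$, half the exponent of the Rankin--Selberg conductor. For $i\ge k$ put
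\[
\kappa(i,k,r)=\#\{C\in\fX_i/\fX_k\mid \beta(\pi_1\chi)\le r\text{ for all }\chi\in C\}.
\]
With $x_+=\max(x,0)$, define for $n\ge0$
\begin{equation}\label{formula}
\begin{split}
e_n(\pi_1,\pi_2)={}&\sum_{j=0}^n\ \sum_{\mu\in\fX_{n-j}}\big(j+1-\alpha(\pi_1\mu)\big)_+\big(j+1-\alpha(\pi_2\mu)\big)_+\\
&+\sum_{\substack{j\ge0,\ k\ge1\\ c\le j+k\le n}}\kappa(n-j,k,2k+j)
+\sum_{\substack{j\ge1,\ k\ge1\\ c\le j+k\le n}}\kappa(n-j,k,2k+j-1).
\end{split}
\end{equation}

Let $f\ne g$ be newforms of weights at least $2$ whose unitary automorphic representations $\pi_f,\pi_g$ have the same central character. Let $\Pi=\Theta(\pi_f\bt\pi_g)$ be the globally generic cuspidal representation of $\GSp_2(\A)$ with spinor $L$-function $L(s,\pi_f)L(s,\pi_g)$ (see \cite{Ro}, \cite{W3}), and put
\[
m_N(f,g)=\dim\Pi_{\rm fin}^{\widetilde\K(N)} .
\]

\begin{theorem}\label{main1}
Let $N$ be any positive integer.

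\smallskip\noindent
{\rm(i)} $\Pi$ has a non-zero right $\K(N)^{\lev}_\A$-invariant vector if and only if the conductor of $\pi_f\times\pi_g^\vee$ divides $N^2$.

\smallskip\noindent
{\rm(ii)} We have $m_N(f,g)=\prod_p e_{{\rm ord}_p(N)}(\pi_{f,p},\pi_{g,p})$. This number is non-zero if and only if the condition in {\rm(i)} holds and $\pi_f$ has a non-zero vector fixed by the principal congruence subgroup of level $N$ in $\GL_2(\widehat\Z)$.
\end{theorem}

The proof has two steps. We first give generators and relations for all the invariant vectors in the local Weil representation. They are indexed by pairs of vertices of the tree of $\GL_2$. This reduces the problem to counting common constituents of $\pi_{f,p}$ and $\pi_{g,p}$ under the groups $\Gamma_0(p^j)$. We then show that a constituent is common exactly when its level is at least $c$. The prime $2$ needs no separate treatment.

We turn to cohomology. Let $\mathcal L_{a,b}$ be the $\bQ_\ell$-adic local system of highest weight $a\ge b\ge0$ and motivic weight $a+b$. As in \cite{OY}, its cohomology is defined by taking invariants on a neat Galois covering. The parabolic cohomology $H^3_!$ is the image of $H^3_c$ in $H^3$, and $H^3_{\rm endo}$ is its Hecke summand belonging to weak endoscopic lifts. Let $M_f$ be the $\ell$-adic representation with $L(s,M_f)=L(s,f)$.

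\begin{theorem}\label{main2}
For all $N$ and all $a\ge b\ge0$ there is an isomorphism of ${\rm Gal}(\bQ/\Q)$-modules
\[
H^3_{\rm endo}(\cA^{\lev}_{N,\bQ},\mathcal L_{a,b})\simeq\bigoplus_{(f,g)}M_f(-b-1)^{\oplus m_N(f,g)},
\]
where $f$ and $g$ run over the newforms of weights $a-b+2$ and $a+b+4$ with the same central character. If $\K(N)^{\lev}$ has no non-zero holomorphic cusp form of weight ${\rm Sym}^{a-b}\ot\det^{b+3}$, this is the whole of $H^3_!$.
\end{theorem}

For $N=11$ we evaluate the sum. Let $X(11)$ be the compact modular curve of full level $11$, of genus $26$, with the model over $\Q$ given by the level subgroup $\{h\equiv\diag(*,1)\bmod 11\}$.

\begin{theorem}\label{main3}
{\rm(i)} There is an isomorphism of ${\rm Gal}(\bQ/\Q)$-modules
\[
H^3_!(\cA^{\lev}_{11,\bQ},\bQ_\ell)\simeq H^3(X_{\bQ},\bQ_\ell)\oplus H^1(X(11)_{\bQ},\bQ_\ell)(-1)^{\oplus2}.
\]
Hence the $L$-function of the left side is $L(s,H^3(X))L(s-1,H^1(X(11)))^2$, of degree $114$. Exactly $55$ automorphic representations contribute, and all are generic endoscopic lifts.

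\smallskip\noindent
{\rm(ii)} There is an isomorphism of rational Hodge structures
\[
H^3_!(\cA^{\lev}_{11},\Q)\simeq H^3(X,\Q)\oplus H^1(X(11),\Q)(-1)^{\oplus2}.
\]
\end{theorem}

Thus the forms constructed in \cite{OY} span $5$ of the $57$ dimensions of type $(2,1)$.

Let us compare these statements with what is known. Roberts \cite{Ro} and Weissauer \cite{W3} classified the weak endoscopic lifts, and Weissauer found their Galois representations. We use these results in Theorem \ref{main2}, where the new information is the multiplicity. Level one is treated by Petersen \cite{Pe}, and the full paramodular group by Roberts and Schmidt \cite{RS}. The closest work is that of R\"osner \cite{Roe}, who computed all parahoric restrictions of the local endoscopic packets; Shmakov \cite{Shm} applied this to cohomology at squarefree parahoric level. The case $n=1$ of \eqref{formula} is therefore implicit in \cite{Roe}. Parahoric restriction sees only representations of depth zero, whereas Theorem \ref{main1} allows every $n$ and every depth. We do not compute the non-endoscopic cohomology for general $N$.

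Several ideas in the proofs are borrowed. For odd $p$, the surjectivity in Proposition \ref{presentation} is a case of Howe's theorem on the lattice model \cite[Chapter 5]{MVW}; see \cite{Ta} for that model when $p=2$, and Atobe \cite{At} for its use in newform theory. The vectors $v_{k,\mu}$ of Section 3 are variants of Howe vectors. Proposition \ref{Ktypes} sharpens Casselman's theorem \cite{C2} that $\pi_1$ and $\pi_2$ share all their $\GL_2(\Z_p)$-types of large level (see also Nevins \cite{Ne}). Its proof uses the functional equation in the manner of \cite{JPSS} and \cite{RS}.

Section 2 carries out the first step described above. Section 3 carries out the second and proves Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Section 4, and Section 5 contains two remarks on the local formula.

\section{The Weil representation and its invariant vectors.}
Fix a prime $p$ and $n\ge0$. Put $F=\Q_p$, and let $\psi$ be a character of $F$ with kernel $\Z_p$. Let $\K_n$ and $\widetilde\K_n$ be the $p$-components of $\K(p^n)^{\lev}_\A$ and $\widetilde\K(p^n)$. We write $\Sc$ for spaces of Schwartz--Bruhat functions and $\Ch$ for characteristic functions. For $0\le j\le n$, define subgroups of $J_0=\GL_2(\Z_p)$ by
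\[
J_j=\mat{\Z_p}{\Z_p}{p^j\Z_p}{\Z_p}\cap J_0,\qquad
U_{j,n}=\mat{1+p^{n-j}\Z_p}{p^{n-j}\Z_p}{p^n\Z_p}{1+p^n\Z_p}\cap J_0 .
\]
Then $U_{j,n}$ is the kernel of the action of $J_j$ on $\Z/p^{n-j}\oplus\Z/p^n$, and $\det U_{j,n}=E_{n-j}$. The matrix $\eta_j=\left[\begin{smallmatrix}0&1\\p^j&0\end{smallmatrix}\right]$ normalizes $J_j$.

Let $V={\rm M}_2(F)$ with the quadratic form $\det$. The group $H={\rm GSO}(V)=\GL_2(F)^2/F^\times$ acts by $\xi\mapsto h_1\xi h_2^{-1}$, with similitude $\nu(h)=\det h_1/\det h_2$. The Weil representation of $\Sp_2(F)\times\SO(V)$ on $\Sc(V^2)$ extends to the pairs in $\GSp_2(F)\times H$ with equal similitudes, with $(d(\nu(h)),h)$ acting by $\varphi\mapsto|\nu(h)|^{-2}\varphi\circ h^{-1}$ \cite{Ro}.

In this section and the next, $\pi_1$ and $\pi_2$ are irreducible tempered representations of $\GL_2(F)$ with the same central character $\omega$. Let $\tau=\pi_1\ot\pi_2^\vee$, a representation of $H$. The space of coinvariants
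\[
\theta=\theta(\pi_1\bt\pi_2)=(\Sc(V^2)\ot\tau)_{\SO(V)}
\]
is a representation of $\GSp_2(F)$. By Gan and Takeda \cite{GT}, its maximal semisimple quotient is irreducible and is the generic member of the endoscopic packet of $(\pi_1,\pi_2)$. By Gan and Ichino \cite[Appendix C]{GI}, the full theta lift to $\Sp_2(F)$ of an irreducible tempered representation of ${\rm O}(V)$ is zero or irreducible. So $\theta$ is semisimple under $F^\times\Sp_2(F)$, which has finite index. Therefore $\theta$ is itself the generic member of the packet.

Let $W=F^4$ be the symplectic space of row vectors. The lattice $L=\Z_p^3\oplus p^n\Z_p$ has dual $L^*=\Z_p\oplus p^{-n}\Z_p\oplus\Z_p^2$, and
\[
\K_n=\{g\in\Sp_2(F)\mid L^*(g-1)\subset L\}.
\]
We need the following form of Witt's theorem.

\begin{lemma}\label{witt}
Let $w_1,\dots,w_s$ and $w_1',\dots,w_s'$ be two families in $L^*$, each linearly independent modulo $pL^*$. Suppose that they have the same Gram matrix and that $w_i'-w_i\in L$ for all $i$. Then some $g\in\K_n$ satisfies $w_ig=w_i'$ for all $i$.
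\end{lemma}
\begin{proof}
By induction we may assume $w_i=w_i'$ for $i<s$. Let $L'$ be the set of elements of $L$ orthogonal to $w_1,\dots,w_{s-1}$. For $u\in L'$ and $z\in\Z_p$, the transvection $w\mapsto w+z\langle w,u\rangle u$ lies in $\K_n$ and fixes $w_1,\dots,w_{s-1}$. So we can move $w\in L^*$ to $w+u$ whenever $\langle w,u\rangle$ is a unit.

Take $u=w_s'-w_s\in L'$. We are done unless $\langle w_s,u\rangle=\langle w_s',u\rangle$ lies in $p\Z_p$. By linear independence, $w_s$ and $w_s'$ define non-zero linear forms on $L'/pL'$. A vector space is not the union of two proper subspaces, so there is $u'\in L'$ such that $\langle w_s,u'\rangle$ and $\langle w_s',u'\rangle$ are units. Then both $w_s$ and $w_s'$ can be moved to $w_s+u'=w_s'+(u'-u)$.
\end{proof}

Consider the tree of homothety classes of lattices in $F^2$, and write $\sim$ for adjacency. Call a pair of vertices $(x,y)$ even or odd according to the parity of their distance. Choose representatives $\Lambda_x,\Lambda_y$ with ${\rm vol}(\Lambda_y)/{\rm vol}(\Lambda_x)$ equal to $1$ in the even case and to $p$ in the odd case. Put
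\[
A_{x,y}=\{\xi\in V\mid\xi\Lambda_y\subset\Lambda_x\},\qquad
S_{x,y}=\begin{cases}\Sc(p^{-n}A_{x,y}/A_{x,y})&(x,y)\text{ even},\\
\Sc(p^{-n}A_{x,y}/p^{-1}A_{x,y})&(x,y)\text{ odd}.\end{cases}
\]
These are subspaces of $\Sc(V)$, and the second one means $0$ if $n=0$. The group $H^0=\{h\in H\mid|\nu(h)|=1\}$ permutes them. It is transitive on the even pairs and on the odd pairs.

Let $(x,y)$ be odd. For $x'\sim x$ and $y'\sim y$, the lattices $A_{x',y}$ and $A_{x,y'}$ lie between $A_{x,y}$ and $p^{-1}A_{x,y}$. In the quotient ${\rm M}_2(\F_p)$, the former give the matrices with image in a fixed line, and the latter give the matrices vanishing on a fixed line. It follows that
\begin{gather}
\sum_{x'\sim x}\Ch(A_{x',y})=\sum_{y'\sim y}\Ch(A_{x,y'}),\label{rel}\\
S_{x,y}=S_{x',y}\cap S_{x'',y}=S_{x,y'}\cap S_{x,y''}\label{meet}
\end{gather}
for distinct neighbours $x',x''$ of $x$ and $y',y''$ of $y$.

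\begin{prop}\label{presentation}
There is an exact sequence of $H^0$-modules
\[
\bigoplus_{(x,y)\ {\rm odd}}S_{x,y}\stackrel{\partial}{\longrightarrow}\bigoplus_{(x,y)\ {\rm even}}S_{x,y}\stackrel{\varepsilon}{\longrightarrow}\Sc(V^2)^{\K_n}\longrightarrow0,
\]
where $(\partial\phi)_{x,y}=\sum_{x'\sim x}\phi_{x',y}-\sum_{y'\sim y}\phi_{x,y'}$ and $\varepsilon(\phi)=\sum\Ch(A_{x,y})\ot\phi_{x,y}$.
\end{prop}
\begin{proof}
By \eqref{meet} the map $\partial$ is well defined, and by \eqref{rel} we have $\varepsilon\partial=0$.

Write an element of $V$ as a pair of columns $(u,v)$, and use the partial Fourier transform
\[
\tilde\phi(u,u')=\int_{F^2}\phi(u,v)\psi(\det(u',v))\,dv .
\]
Applied in both variables, it identifies $\Sc(V^2)$ with the Schwartz--Bruhat functions of $w=(u_1,u_2,u_1',u_2')\in F^2\ot W$. In this model $\Sp_2(F)$ acts by right translation. It preserves $\delta(w)=\det(u_1,u_1')+\det(u_2,u_2')$.

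For a lattice $\Lambda\subset F^2$, let $\fd_\Lambda$ be the ideal $\det(\Lambda,\Lambda)$. We may scale $\Lambda_y$ to have a basis ${}^t(1,0)$, $\lambda\,{}^t(t,1)$. So the even pairs correspond to the pairs $(\Lambda,t)$ with $t\in F/\fd_\Lambda^{-1}$, by
\[
A_{x,y}=\{(u,v)\mid u\in\Lambda,\ v+tu\in\fd_\Lambda^{-1}\Lambda\}.
\]
The transform of $\Ch(A_{x,y})$ is
\begin{equation}\label{ft}
{\rm vol}(\Lambda)^{-1}\psi(t\det(u,u'))\,\Ch(\Lambda\times\Lambda)(u,u').
\end{equation}

\smallskip\noindent
\emph{The image of $\varepsilon$.} By the same calculation, the transform of the image is the span $\mathcal B$ of the $\K_n$-invariant functions
\[
\psi(t\delta(w))\,\Ch(z+\Lambda\ot L)(w)\qquad(\Lambda\text{ a lattice},\ t\in F,\ z\in\Lambda\ot L^*).
\]
The product of two of them is zero or is a function of the same kind for $\Lambda\cap\Lambda'$. Hence $\mathcal B$ is an algebra. Its elements have no common zero.

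We claim that $\mathcal B$ separates the $\K_n$-orbits. Suppose that it does not separate $w$ and $w'$. Then $\delta(w)=\delta(w')$. Let $D$ be the smallest $\Z_p$-submodule of $F^2$ with $w\in D\ot L^*$. It is the intersection of the lattices containing it. Hence $w'$ has the same module $D$, and $w'-w\in D\ot L$. Expand $w=\sum m_i\ot w_i$ and $w'=\sum m_i\ot w_i'$ in a basis $(m_i)$ of $D$. By minimality of $D$, both families are linearly independent modulo $pL^*$. If $D$ has rank two, then $\delta(w)=\det(m_1,m_2)\langle w_1,w_2\rangle$, so the Gram matrices agree. Lemma \ref{witt} proves the claim.

The characteristic function of a non-zero level set of $\varphi\in\mathcal B$ is a polynomial in $\varphi$ without constant term, so it lies in $\mathcal B$. By the claim and compactness, every $\K_n$-stable compact open set is obtained from such level sets by finitely many unions, intersections and differences. Thus $\mathcal B$ contains all invariant functions.

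\smallskip\noindent
\emph{Relations among the $\Ch(A_{x,y})$.} We show that \eqref{rel} generates all of them. By \eqref{ft} and Fourier expansion on $\fd_\Lambda$, a relation is the same as a finite family $q_\Lambda\in\Sc(\fd_\Lambda)$ with
\[
\sum_{\Lambda\ni u,u'}q_\Lambda(\det(u,u'))=0\qquad\text{for all }u,u'.
\]
In these coordinates, \eqref{rel} equates the sum over the $(\Lambda',t)$, with $\Lambda'$ of index $p$ in a lattice $\Lambda$, to the sum over $(p\Lambda,t)$ and the $p$ pairs $(\Lambda,t')$ with $t'\equiv t\bmod p^{-1}\fd_\Lambda^{-1}$. So for each $q\in\Sc(p\fd_\Lambda)$, the relations \eqref{rel} generate the family which is $q$ at $\Lambda$, $-q$ at each $\Lambda'$, and the restriction of $pq$ at $p\Lambda$.

Given a relation, choose $m$ so that each $q_\Lambda$ depends only on its argument modulo $p^m$. Take $\Lambda$ of maximal volume with $q_\Lambda\ne0$. Evaluation at the bases $(u,u')$ of $\Lambda$ shows that $q_\Lambda$ is supported in $p\fd_\Lambda$. In particular it is not constant, so $\fd_\Lambda\supset p^m\Z_p$. Subtract the family above with $q=q_\Lambda$. This removes $\Lambda$, changes only lattices of smaller volume, and keeps $m$. The volumes of the lattices removed are bounded below, so the process reaches $0$.

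\smallskip\noindent
\emph{The kernel of $\varepsilon$.} By the last step, an element of the kernel is $\partial\phi$ for a finite family of functions $\phi_{x,y}\in\Sc(V)$. Suppose that $\phi_{x,y}\notin S_{x,y}$ for some odd pair, and choose such a pair with $x$ as far as possible from a fixed root. Let $x',x''$ be two neighbours of $x$ farther from the root. Both $(\partial\phi)_{x',y}$ and all its terms other than $\phi_{x,y}$ lie in $S_{x',y}$. Hence $\phi_{x,y}\in S_{x',y}$, and likewise $\phi_{x,y}\in S_{x'',y}$. This contradicts \eqref{meet}.
\end{proof}

\begin{theorem}\label{homformula}
We have
\[
\dim\theta(\pi_1\bt\pi_2)^{\widetilde\K_n}=\sum_{j=0}^n\dim\Hom_{J_j}\big(\pi_2^{U_{j,n}},\pi_1^{U_{j,n}}\big).
\]
\end{theorem}
\begin{proof}
Invariants and coinvariants of a compact group agree, so
$\theta^{\widetilde\K_n}\simeq(\Sc(V^2)^{\K_n}\ot\tau)_{H^0}$. By Proposition \ref{presentation}, this is the cokernel of $\partial:C_{\rm odd}\to C_{\rm even}$, where $C_{\rm odd}$ and $C_{\rm even}$ are the $H^0$-coinvariants of the two sums $\bigoplus S_{x,y}\ot\tau$. These sums are compactly induced from compact open subgroups. Integration over $H^0$ therefore identifies their coinvariants with the $H^0$-invariants of the products $\prod S_{x,y}\ot\tau$, compatibly with $\partial$.

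We show that $\partial$ is injective on $C_{\rm odd}$. Let $\phi\ne0$ be an invariant family of functions $\phi_{x,y}:V\to\tau$ with $\partial\phi=0$. By local constancy, one of them is non-zero at an invertible $\xi$. Put $\Phi(x,y)=\phi_{\xi x,y}(\xi)$ when $(\xi x,y)$ is odd. Then
\[
\Phi(gx,gy)=\tau(\xi g\xi^{-1},g)\Phi(x,y)\qquad(g\in\GL_2(F)).
\]
If $\Phi(x,y)\ne0$, then $\xi\in p^{-n}A_{\xi x,y}$, which bounds the distance from $x$ to $y$. Choose a line $(x_i)_{i\in\Z}$ in the tree with $\Phi(x_0,x_r)\neq0$ and $r\ge0$ as large as possible. The equation $(\partial\phi)_{\xi x_0,x_{r+1}}(\xi)=0$ reads
\[
\Phi(x_1,x_{r+1})=\Phi(x_0,x_r).
\]
So $\Phi(x_0,x_r)$ is fixed by an element $g$ which translates the line by one step. Being smooth, it is also fixed by the two unipotent groups contracted by $g^{\pm1}$, hence by $\SL_2(F)$. This gives a non-zero $\SL_2(F)$-map $\pi_2\to\pi_1$ of finite rank. That is impossible, since $\pi_1$ is irreducible and infinite dimensional.

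Put $D_n=\dim(\C[{\rm M}_2(\Z/p^n)]\ot\tau)^{J_0\times J_0}$ and $D_{-1}=0$. Then $\dim C_{\rm even}=D_n$. Transport by $(\diag(p,1),1)\in H$ gives $\dim C_{\rm odd}=D_{n-1}$. So the required dimension is $D_n-D_{n-1}$, and the case $n=0$ is clear.

Let $n\ge1$. The number $D_n$ is the sum, over the orbits in ${\rm M}_2(\Z/p^n)$, of the dimension of the subspace of $\tau$ fixed by the stabilizer. The matrices divisible by $p$ contribute $D_{n-1}$. The other orbits are represented by $\xi_j=\diag(1,p^j)$ with $0\le j\le n$. The congruence $h_1\xi_j\equiv\xi_jh_2\bmod p^n$ holds exactly when $h_1$ and $\xi_jh_2\xi_j^{-1}$ lie in $J_j$ and agree modulo $\eta_jU_{j,n}\eta_j^{-1}$. After conjugation by $\eta_j$, the orbit of $\xi_j$ gives the $j$-th term of the statement.
\end{proof}

\section{Counting right $\K(N)_\A^{\lev}$-invariant cusp forms.}
Put
\[
u(x)=\mat1x01,\qquad\bar u(x)=\mat10x1,\qquad t(y)=\mat y001,\qquad\psi_k(u(x))=\psi(p^{-k}x).
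\]
For $l\ge\max(k,1)$, the groups $u(\Z_p)$, $t(E_k)$ and $\bar u(p^l\Z_p)$ generate
\begin{equation}\label{group}
\mat{E_k}{\Z_p}{p^l\Z_p}{E_l}.
\end{equation}
This follows from the Iwahori factorization, since the diagonal factor of $\bar u(y)u(1)$ is $\diag((1+y)^{-1},1+y)$. For $k=l=0$ they generate $J_0$.

Let $\pi$ be a twist of $\pi_1$ or $\pi_2$, realized in its Kirillov model, so that $(\pi(u(x)t(z))v)(y)=\psi(xy)v(yz)$. We use newform theory \cite{C1}, \cite{JPSS} in the following form.

\smallskip\noindent
(N) \emph{The $U_{r,r}$-fixed vectors of $\pi$ are the $\Z_p^\times$-invariant $v$ for which $\int v(y)|y|^{s-1/2}d^\times y$ is $L(s,\pi)$ times a polynomial in $p^{-s}$ of degree at most $r-\alpha(\pi)$.}

\begin{lemma}\label{twist}
If both $\pi$ and $\pi\mu$ have non-zero $U_{0,k}$-fixed vectors, then $\mu\in\fX_k$.
\end{lemma}
\begin{proof}
If $\pi$ is a constituent of a principal series, the inducing characters and their twists by $\mu$ must be trivial on $E_k$. Let $\pi$ be supercuspidal. Take a $t(\Z_p^\times)$-eigenvector in $\pi^{U_{0,k}}$ and translate it by $t(p^{-k})$. This shows $\alpha(\pi\chi)\le2k$ for some $\chi\in\fX_k$. Likewise $\alpha(\pi\mu\chi')\le2k$ for some $\chi'\in\fX_k$. But if $\pi'$ is supercuspidal and $\lambda$ has conductor $p^m$ with $2m>\alpha(\pi')$, then $\alpha(\pi'\lambda)=2m$ \cite[Proposition 3.4]{Tu}. Hence $\mu\chi'\chi^{-1}\in\fX_k$.
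\end{proof}

Fix $j\ge0$, and let $\rho$ be an irreducible $J_j$-submodule of $\pi$. Let $k^+(\rho)$ be the least $k\ge0$ such that $u(p^k\Z_p)$ acts trivially, and $k^-(\rho)$ the least $k\ge0$ such that $\bar u(p^{j+k}\Z_p)$ acts trivially. Put $k(\rho)=\max(k^+,k^-)$, and call $j+k(\rho)$ the \emph{level} of $\rho$. Passing from $\rho$ to $\pi(\eta_j)\rho$ interchanges $k^+$ and $k^-$. In particular $k^+=k^-$ when $j=0$.

If $k(\rho)=0$, then $\rho$ is a character, and its restriction to $U_{j,j}$ is $\mu^{-1}\circ\det$ for some $\mu$. It is determined by $\mu$ and the central character. By (N), its multiplicity in $\pi$ is $(j+1-\alpha(\pi\mu))_+$.

For $k\ge1$, define $v_{k,\mu}\in\pi$ by $v_{k,\mu}(p^{-k}y)=\mu(y)^{-1}\Ch(E_k)(y)$. It spans the space of vectors on which $u(\Z_p)$ acts by $\psi_k$ and $t(E_k)$ acts by $\mu^{-1}$. Therefore it generates an irreducible $J_j$-module $\rho_{k,\mu}$, which has multiplicity one in $\pi$.

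\begin{lemma}\label{constituents}
Let $k\ge1$.

\smallskip\noindent
{\rm(i)} The irreducible $J_j$-submodules of $\pi$ with $k^+=k\ge k^-$ are the $\rho_{k,\mu}$ such that $\beta(\pi\chi)\le2k+j$ for all $\chi\in\mu\fX_k$. On such a module $U_{j,j+k}$ acts by $\mu^{-1}\circ\det$. In particular it determines $\mu\fX_k$, and its $\psi_k$-eigenspace is $\C v_{k,\mu}$.

\smallskip\noindent
{\rm(ii)} Such a module has $k^-<k$ if and only if $j\ge1$ and $\beta(\pi\chi)\le2k+j-1$ for all $\chi\in\mu\fX_k$.
\end{lemma}
\begin{proof}
By (N), the vector $\Ch(\Z_p^\times)$ of $\pi\chi$ is fixed by $\bar u(p^r\Z_p)$ if and only if $\beta(\pi\chi)\le r$. The $t(\Z_p^\times)$-eigencomponents of $v_{k,\mu}$ are non-zero multiples of the translates by $t(p^k)$ of these vectors, for $\chi\in\mu\fX_k$. Hence
\begin{equation}\label{fixed}
v_{k,\mu}\text{ is fixed by }\bar u(p^l\Z_p)\iff\beta(\pi\chi)\le k+l\text{ for all }\chi\in\mu\fX_k.
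\end{equation}

(i) Suppose $k^+(\rho)=k$. Conjugating by $t(\Z_p^\times)$, we see that $\rho$ contains $\psi_k$. Diagonalizing $t(E_k)$ on that eigenspace gives $\rho=\rho_{k,\mu}$ for some $\mu$. If $k^-\le k$, the inequalities follow from \eqref{fixed}.

Conversely, assume the inequalities, and twist so that $\mu=1$. By \eqref{fixed}, the group \eqref{group} with $l=j+k$ acts on $v_{k,1}$ by the character $g\mapsto\psi(p^{-k}g_{12})$, because its generators do. So $U_{j,j+k}$ fixes $v_{k,1}$. Being normal in $J_j$, it acts trivially on $\rho_{k,1}$.

(ii) Necessity follows from \eqref{fixed} and from $k^+=k^-$ for $j=0$. For sufficiency, take $\mu=1$ and apply (i) to $j-1$. It shows that $v_{k,1}$ is fixed by $U_{0,j+k-1}$. This group is normal in $J_0$, so it fixes all of $\rho_{k,1}$.
\end{proof}

By Lemmas \ref{twist} and \ref{constituents}, $\pi$ has at most one irreducible $J_0$-submodule of each level. We now compare $\pi_1$ with $\pi_2$. Recall that $2c=\alpha(\pi_1\times\pi_2^\vee)$.

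\begin{prop}\label{Ktypes}
The number $c$ is an integer, and $\pi_1,\pi_2$ have a common irreducible $J_0$-constituent of level $l$ if and only if $l\ge c$.
\end{prop}
\begin{proof}
Let $\GL_2(F)$ act diagonally on $\tau=\pi_1\ot\overline{\pi_2}$. For $v=\sum v_i\ot\overline{v_i'}$, put $W_v=\sum W_{v_i}\overline{W_{v_i'}}$, using the $\psi$-Whittaker models. Put $T=p^{-s}$. For $v\in\tau^{J_0}$, the Rankin--Selberg integral with the test function $\Ch(\Z_p^2)$ is
\[
\Psi(s,v)=(1-T^2)^{-1}\sum_{i\in\Z}W_v(t(p^i))\,p^iT^i .
\]
By \cite[\S14]{Ja}, $P_v(T)=\Psi(s,v)/L(s,\pi_1\times\pi_2^\vee)$ is a Laurent polynomial. The test function is its own Fourier transform, and the central characters of $\pi_1$ and $\pi_2^\vee$ have trivial product. So the local functional equation reads
\begin{equation}\label{fe}
P_v(p^{-1}T^{-1})=\epsilon\,T^{2c}P_v(T),\qquad\epsilon\in\C^\times.
\end{equation}
Let $\mathcal P$ be the space of all $P_v$. We compute in two ways the set of orders at $T=0$ of its non-zero elements.

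First, $\tau^{J_0}$ has a basis $v_\sigma$ indexed by the common constituents $\sigma$. Here $v_\sigma=\sum v_i\ot\overline{v_i'}$ for corresponding orthonormal bases of the two copies of $\sigma$. We take these bases to consist of $u(\Z_p)$-eigenvectors. If $\sigma$ has level $l$, all these functions are supported in $p^{-l}\Z_p$. Exactly one of them in each basis is non-zero at $p^{-l}$, by Lemma \ref{constituents} if $l\ge1$ and by (N) if $l=0$; it is the $\psi_l$-eigenvector. So $P_{v_\sigma}$ has order $-l$. The levels are distinct, so the orders occurring in $\mathcal P$ are exactly the negatives of the levels of the common constituents.

Second, let ${\rm Re}\,s\ge1/2$, and let $I(s)$ be the principal series $|\cdot|^{s-1/2}\times|\cdot|^{1/2-s}$. Since $\pi_1,\pi_2$ are tempered, $L(s,\pi_1\times\pi_2^\vee)$ is finite, and
\[
\int_{F^\times u(F)\backslash\GL_2(F)}W_v(g)\varphi(g)\,dg\qquad(v\in\tau,\ \varphi\in I(s))
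\]
converges. This invariant pairing is non-zero: take both Kirillov functions equal to $\Ch(\Z_p^\times)$, and $\varphi$ supported near the Borel subgroup. In this range of $s$ the spherical vector generates $I(s)$. Hence $\Psi(s,v)\ne0$ for some $v\in\tau^{J_0}$. Thus $\mathcal P$ has no common zero in $0<|T|\le p^{-1/2}$.

The Hecke operator $T_p$ acts on $\tau^{J_0}$, and it multiplies $P_v$ by its eigenvalue $T^{-1}+pT$ on $I(s)$. Choose $0\ne P_0\in\mathcal P$ of largest order; the orders are at most $0$ by the first part. Any element of $\mathcal P$ can be reduced to $0$ by subtracting scalar multiples of the $(T^{-1}+pT)^iP_0$. So $\mathcal P=\C[T^{-1}+pT]P_0$. Then $P_0$ has no zero in $0<|T|\le p^{-1/2}$, and by \eqref{fe} it has none in $\C^\times$. It is therefore a monomial, and \eqref{fe} shows that its degree is $-c$. The orders occurring in $\mathcal P$ are thus the integers at most $-c$.
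\end{proof}

\begin{prop}\label{matching}
For any $j\ge0$, an irreducible $J_j$-submodule $\rho$ of $\pi_1$ occurs in $\pi_2$ if and only if its level is at least $c$.
\end{prop}
\begin{proof}
For $j=0$ this is Proposition \ref{Ktypes}, since $\pi_1$ has at most one constituent of each level. Let $j\ge1$, $k=k(\rho)$ and $l=j+k$. After applying $\eta_j$ if necessary and twisting both $\pi_i$, we may assume that $k=k^+(\rho)$ and that $\rho$ is trivial on $U_{j,l}$. Let $\rho'$ be the conjugate representation of $J'=t(p^j)J_jt(p^{-j})\subset J_0$. It is trivial on
\[
U'=\mat{E_k}{p^l\Z_p}{p^k\Z_p}{E_l}\supset U_{0,l}.
\]

We claim that the character $\psi_l$ of $u(\Z_p)$ occurs exactly once in $I=\Ind_{J'}^{J_0}\rho'$. We use Mackey's formula. The matrices $g$ with $g_{11}\in\Z_p^\times$ form the double coset $J'u(\Z_p)$. It contributes the $\psi_k$-eigenspace of $\rho$, which is a line. If $g_{11}\in p\Z_p$, then
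\[
g\,u(x)\,g^{-1}=1+\frac{x}{\det g}\mat{-g_{11}g_{21}}{g_{11}^2}{-g_{21}^2}{g_{11}g_{21}}
\]
lies in $U'$ for all $x\in p^{l-1}\Z_p$, because $k\le l-1$. As $\psi_l$ is non-trivial on $u(p^{l-1}\Z_p)$, such $g$ contribute nothing. This proves the claim. Let $\sigma$ be the unique irreducible constituent of $I$ containing $\psi_l$. Its level is $l$.

We show that $\rho$ occurs in $\pi_i$ if and only if $\sigma$ does. By Frobenius reciprocity $\sigma$ contains $\rho'$, which gives one direction. Conversely, if $\rho$ occurs in $\pi_i$, then some copy of it contains a function $v$ with $v(p^{-k})\ne0$. We can take $v_{k,1}$ if $k\ge1$, and the new vector if $k=0$. The vector $v'=\pi_i(t(p^j))v$ generates a quotient of $I$. Its $\psi_l$-component is its restriction to $p^{-l}E_l$, which is non-zero. Hence this quotient contains $\sigma$.

The assertion now follows from the case $j=0$ applied to $\sigma$.
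\end{proof}

\begin{theorem}\label{local}
Let $\theta=\theta(\pi_1\bt\pi_2)$ and $n\ge0$. Then $\dim\theta^{\widetilde\K_n}=e_n(\pi_1,\pi_2)$. This is non-zero if and only if $c\le n$ and $\pi_1^{U_{0,n}}\ne0$. Moreover $\theta^{\K_n}\ne0$ if and only if $c\le n$.
\end{theorem}
\begin{proof}
We evaluate the $j$-th term in Theorem \ref{homformula}. A constituent which is trivial on $U_{j,n}$ has level at most $n$. The character with $k(\rho)=0$ attached to $\mu$ is trivial on $U_{j,n}$ exactly when $\mu\in\fX_{n-j}$. These characters give the first sum in \eqref{formula}.

The constituents with $k(\rho)=k\ge1$ have multiplicity one. By Proposition \ref{matching}, we must count those of $\pi_1$ which have $c\le j+k\le n$ and are trivial on $U_{j,n}$. Those with $k^+\ge k^-$ are the modules of Lemma \ref{constituents}(i) with $\mu\in\fX_{n-j}$. They give the second sum.

The constituents with $k^+<k^-$ are the $\pi_1(\eta_j)\rho_{k,\mu}$, with $\rho_{k,\mu}$ as in Lemma \ref{constituents}(ii). We have
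\[
\eta_j^{-1}U_{j,n}\eta_j=\{(\det g)^{-1}g\mid g\in U_{j,n}\},
\]
and $(\det g)^{-1}g$ acts on $\rho_{k,\mu}$ by $(\omega\mu)^{-1}(\det g)$. So the condition is that $\omega\mu$ be trivial on $E_{n-j}$. Now $\pi_1(\omega\chi)^{-1}\simeq(\pi_1\chi)^\vee$, and $\beta$ is unchanged by duals and unramified twists. The substitution $\mu\mapsto(\omega\mu)^{-1}$ therefore gives the third sum.

If $\theta^{\widetilde\K_n}\ne0$, there is a common constituent which is trivial on some $U_{j,n}\supset U_{0,n}$. So $\pi_1^{U_{0,n}}\ne0$, and $c\le n$ by Proposition \ref{matching}. Conversely, let $c\le n$. By Proposition \ref{Ktypes} there is a common $J_0$-constituent of level $n$, and $U_{0,n}$ acts on it by some $\mu^{-1}\circ\det$. Thus the term $j=0$ for the pair $(\pi_1\mu,\pi_2\mu)$ is non-zero. If $\pi_1^{U_{0,n}}\ne0$, we may take $\mu=1$ by Lemma \ref{twist}. Finally, decomposition under $d(\Z_p^\times)$ gives
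\[
\theta^{\K_n}\simeq\bigoplus_\mu\theta(\pi_1\mu\bt\pi_2\mu)^{\widetilde\K_n},
\]
and all these pairs have the same $c$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The local components of $\pi_f$ and $\pi_g$ are tempered, and $\Pi_p\simeq\theta(\pi_{f,p}\bt\pi_{g,p})$. Apply Theorem \ref{local} at every prime.
\end{proof}

\section{The cohomology of $\cA_N^{\lev}$ and a comparison with $X$ and $X(11)$.}
We use the following known facts.

\smallskip\noindent
(A) The weak endoscopic lifts which are cohomological for $\mathcal L_{a,b}$ come from the pairs $(f,g)$ of Theorem \ref{main2}. For a given pair, they are obtained from $\Theta(\pi_f\bt\pi_g)$ by replacing the local component, at an even number of places, by the theta lift from the division quaternion algebra. Each has multiplicity one (\cite{Ro}, \cite[Theorem 5.2]{W3}).

\smallskip\noindent
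(B) The multiplicity space of $\Theta(\pi_f\bt\pi_g)_{\rm fin}$ in $H^3_!$ of the tower of Siegel threefolds is $M_f(-b-1)$ (\cite[Chapter 4]{W3}; see also \cite{Pe}). Another normalization replaces $f$ by $\bar f$. This does not affect us, since passing to contragredients gives $m_N(f,g)=m_N(\bar f,\bar g)$.

\smallskip\noindent
(C) The space $H^3_!$ is the cuspidal cohomology in degree three. The representations $\Pi$ contributing to it have $\Pi_\infty$ in the holomorphic or the generic discrete series. For a CAP representation only the first case occurs. If $\Pi$ is neither CAP nor a weak endoscopic lift, then $\Pi_{\rm fin}$ occurs equally often with the two archimedean components. See \cite[Chapter 1]{W3}, and \cite[\S1 and Proposition 1.5]{W1} combined with \cite{W2}.

\begin{proof}[Proof of Theorem \ref{main2}]
As observed in \cite[\S5]{OY}, a theta lift from the $p$-adic division algebra has no $\K_n$-fixed vector. Indeed, $\K_n$ contains the copy of $\SL_2(\Z_p)$ which acts on the first variable in the Weil representation. A function on the division algebra fixed by $\SL_2(\Z_p)$ is supported in the maximal order, and so is its Fourier transform. It is then invariant under the dual lattice, which is strictly larger, so it vanishes.

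By (A), only the globally generic lifts can therefore have $\widetilde\K(N)$-fixed vectors, and (B) gives the isomorphism. By (C), any non-endoscopic contribution to $H^3_!$ produces a non-zero holomorphic cusp form of the stated weight on $\K(N)^{\lev}$.
\end{proof}

We now take $N=11$ and $a=b=0$. Put $G=\GL_2(\F_{11})$ and $G^1=\SL_2(\F_{11})$. Let $S_k$ be the $G^1$-module of elliptic cusp forms of weight $k$ and full level $11$. The decomposition of $S_2$ below is classical and goes back to Hecke.

\begin{lemma}\label{hecke}
We have $S_2=R_5\oplus R_{10}\oplus R_{11}$, with $R_i$ irreducible of dimension $i$. In $S_4$, each of $R_{10}$ and $R_{11}$ has multiplicity $2$, and the multiplicities of $R_5$ and $\overline{R_5}$ add up to $3$.
\end{lemma}
\begin{proof}
Let $\gamma_2,\gamma_3,\gamma_\infty$ generate the stabilizers in ${\rm PSL}_2(\Z)$ of the elliptic points of orders $2,3$ and of the cusp. Let $R$ be a non-trivial irreducible representation of ${\rm PSL}_2(\F_{11})$, and put $E=R\ot{\rm Sym}^{k-2}\C^2$. By the Eichler--Shimura isomorphism and the dimension formula for parabolic cohomology \cite[Chapter 8]{Sh}, the multiplicity of $R$ in $S_k\oplus\overline{S_k}$ is
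\[
\dim E-\dim E^{\gamma_2}-\dim E^{\gamma_3}-\dim E^{\gamma_\infty}.
\]
Let $t_i$ be the trace of $\gamma_i$ on $R$. On ${\rm Sym}^2\C^2$ the traces of $\gamma_2,\gamma_3$ are $-1,0$. So for $k=2$ and $k=4$ the multiplicity is
\[
\tfrac16\dim R-\tfrac12t_2-\tfrac23t_3-\dim R^{\gamma_\infty}
\qquad\text{and}\qquad
\tfrac12(\dim R+t_2)-\dim R^{\gamma_\infty}.
\]
The character table of ${\rm PSL}_2(\F_{11})$ gives
\[
\begin{array}{c|rrc|cc}
R&t_2&t_3&\dim R^{\gamma_\infty}&k=2&k=4\\ \hline
R_5,\ \overline{R_5}&1&-1&0&1&3\\
R_{10}&-2&1&0&2&4\\
R_{11}&-1&-1&1&2&4
\end{array}
\]
These fill the $52$ dimensions of $S_2\oplus\overline{S_2}$. The characters of $R_{10}$ and $R_{11}$ are real, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) A cusp form of weight $3$ on $\K(11)^{\lev}$ defines a holomorphic $3$-form on any smooth projective model \cite[Kapitel III]{Fr}. The model $X$ has none. So $H^3_!=H^3_{\rm endo}$ by Theorem \ref{main2}, and we must compute $m(f)=\sum_gm_{11}(f,g)$. Only newforms of $11$-power level occur.

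For such a newform $h$, let $\sigma_h$ be the $G$-module $\pi_{h,11}^{U_{0,1}}$. The sum of the $\sigma_h$ in weight $k$ is $\Ind_{G^1}^GS_k$. In weights $2$ and $4$ there is no cusp form on $\SL_2(\Z)$, so $\sigma_h$ has no constituent of level $0$. It has at most one constituent of level $1$, so it is zero or irreducible.

Conjugation by $G$ interchanges $R_5$ and $\overline{R_5}$, and it preserves $R_{10}$ and $R_{11}$. Since $G/G^1$ is cyclic of order $10$, Lemma \ref{hecke} shows that there are $25$ forms $f$ of weight $2$ with $\sigma_f\ne0$. The restriction of $\sigma_f$ to $G^1$ is $R_{11}$ for ten of them, $R_{10}$ for ten, and $R_5\oplus\overline{R_5}$ for five.

The five forms $f=f_0\ot\chi_0^i$ are distinct. They have $\sigma_f\ne0$, because $f_0$ is a form on $\Gamma_0(11^2)$ and $\chi_0$ has conductor $11$. By complex multiplication, $\sigma_f$ is isomorphic to its quadratic twist, so its restriction to $G^1$ is reducible. They are therefore the last five.

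By Theorem \ref{homformula},
\[
m_{11}(f,g)=\dim\Hom_G(\sigma_g,\sigma_f)+\dim\Hom_{J_1}\big(\pi_{g,11}^{U_{1,1}},\pi_{f,11}^{U_{1,1}}\big).
\]
The right side vanishes when the central characters differ, so we may sum it over all $g$ of weight $4$ and $11$-power level. The first terms add up to $\dim\Hom_{G^1}(S_4,\sigma_f)$. By Lemma \ref{hecke}, this is $3$ for the forms $f_0\ot\chi_0^i$ and $2$ for the other twenty.

The second term vanishes unless $f$ is the unique newform $f_{11}$ in $S_2(\Gamma_1(11))=S_2(\Gamma_0(11))$. For $f=f_{11}$ it is $1$ for each of the two newforms $g\in S_4(\Gamma_0(11))$, and $0$ otherwise. For these two pairs $\sigma_f$ and $\sigma_g$ are the Steinberg representation, so the first term is also $1$. Hence exactly $5\cdot3+20\cdot2=55$ pairs contribute, and
\[
m(f)=\begin{cases}4&f=f_{11},\\3&f=f_0\ot\chi_0^i,\\2&\text{for the other $19$ forms with }\sigma_f\ne0.\end{cases}
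\]

The multiplicity of $M_f$ in $H^1(X(11))$ is $\dim\sigma_f^{t(\F_{11}^\times)}$. If $\sigma_f\ne0$, each non-trivial character of $u(\F_{11})$ occurs once in it, and $t(\F_{11}^\times)$ permutes these characters simply transitively. So the multiplicity is $1+\dim\pi_{f,11}^{U_{1,1}}$, which is $2$ for $f_{11}$ and $1$ for the other $24$ forms. Consequently
\[
H^3_!\simeq\bigoplus_{i=0}^4M_{f_0\ot\chi_0^i}(-1)\ \oplus\ H^1(X(11))(-1)^{\oplus2}.
\]
The module $H^3(X)(1)$ is $H^1$ of an abelian variety over $\Q$ \cite[\S2]{OY}, so it is semisimple \cite{Fa}. By \eqref{klein}, the first sum is $H^3(X)$.

\smallskip
(ii) We work over $\bQ$ and write $\cA=\cA_{11}^{\lev}$. It is unirational, because $X$ is. Resolve a dominant rational map from $\mathbb P^3$ to a projective closure of $\cA$. We obtain a variety $Y$, built from $\mathbb P^3$ by blowing up points and smooth curves $C_i$, together with an open set $Y^0\subset Y$ and a proper generically finite surjection $Y^0\to\cA$.

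The variety $\cA$ has only finite quotient singularities, so it satisfies rational Poincar\'e duality. Hence $H^3(\cA)\to H^3(Y^0)$ is injective. The maps
\[
H^3_c(\cA)\to H^3_c(Y^0)\to H^3(Y)\to H^3(Y^0)
\]
then exhibit $H^3_!(\cA)$ as a subquotient of $H^3(Y)=\bigoplus H^1(C_i)(-1)$, compatibly in Betti and \'etale cohomology.

Rational Hodge substructures of $H^1(\prod{\rm Jac}(C_i))$ correspond to abelian subvarieties, and these are defined over $\bQ$. So there is an abelian variety $B$ over a number field with $H^3_!(\cA)\simeq H^1(B)(-1)$, both as a Hodge structure and as a module for an open subgroup of ${\rm Gal}(\bQ/\Q)$. The same argument gives $B'$ with $H^3(X)\simeq H^1(B')(-1)$. By (i) and Faltings' isogeny theorem \cite{Fa}, $B$ is isogenous over $\bQ$ to $B'\times{\rm Jac}(X(11))^2$. This gives the isomorphism of Hodge structures.
\end{proof}

\section{Some remarks.}
\begin{remark}
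Let $j=\max(\alpha(\pi_1),\alpha(\pi_2))$. The new vectors of $\pi_1$ and $\pi_2$ transform by the same character of $J_j$, so Proposition \ref{matching} gives $c\le j$. Hence, if $f$ and $g$ have levels $N_f$ and $N_g$, then $m_N(f,g)\ne0$ already for $N={\rm lcm}(N_f,N_g)$. For trivial character, the paramodular level of the same lift is $N_fN_g$ \cite{RS}. The least level in Theorem \ref{main1} can be smaller than both. For $(f_0,g_0)$ the three numbers are $11$, $11^2$ and $11^4$.
\end{remark}

\begin{remark}
Unlike paramodular new vectors, the invariant vectors of least level need not form a line. Let $\pi_1,\pi_2$ be supercuspidal with the same conductor $p^\alpha$, each minimal among its twists. Then $\alpha/2\le c\le\alpha$. If $\chi$ has conductor $p^m$, then $\beta(\pi_1\chi)=\max(\alpha,2m)$ by \cite[Proposition 3.4]{Tu}. So for $i\ge k\ge1$ and $r\ge2k$,
\[
\kappa(i,k,r)=\begin{cases}p^{\min(i,\lfloor r/2\rfloor)-k}&r\ge\alpha,\\0&r<\alpha.\end{cases}
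\]
Substitution in \eqref{formula} gives
\[
\dim\theta(\pi_1\bt\pi_2)^{\widetilde\K_c}=\max(1,\,4c-2\alpha).
\]
The five pairs of \cite{OY} have $\alpha=2$ and $c=1$ at $p=11$, so each of them has $m_{11}(f,g)=1$.
\end{remark}

\end{document}
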